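# A short proof of the limit theorem for the EFM estimator in single-index models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cui, Härdle and Zhu (2011) showed that their estimating function method (EFM) gives a consistent and asymptotically normal estimator of the index in a generalized single-index model. We give a short, self-contained proof. The link estimator is never differentiated or expanded. Its error is bounded in a single norm, a mean square of Hölder norms over cells one bandwidth wide. Cauchy–Schwarz then linearizes the estimating equation, and Brouwer's theorem supplies the root. One point in the original consistency claim needs qualification, and we make it explicit.

## 1. Statement and background

### The estimator

Let $(X_i,Y_i)$, $i\le n$, be independent copies of $(X,Y)\in\mathbb R^d\times\mathbb R$. With $U=\beta_0^\top X$ and $\sigma>0$, assume
$$E(Y\mid X)=\mu(g(U)),\qquad \operatorname{Var}(Y\mid X)=\sigma^2V(g(U)).$$
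Here $V$ and the monotone function $\mu$ are known, $g$ is unknown, and $\beta_0\in\Theta=\{\beta:|\beta|=1,\ \beta_1>0\}$. Write $\beta=(\sqrt{1-|\theta|^2},\theta)$, $J(\theta)=\partial\beta/\partial\theta$ and $J=J(\theta_0)$. Put
$$\rho=\mu'/V,\qquad q(z,y)=\rho(z)\{y-\mu(z)\},\qquad \ell(z,y)=-\int_{\mu^{-1}(y)}^z q(s,y)\,ds .$$

Let $\mathbb P_n$ denote the sample mean. For a direction $\beta$, a point $t$ and a bandwidth $h$, set
$$T=\beta^\top X,\qquad u=(T-t)/h,\qquad p=(1,u)^\top .$$
The local linear fit $\hat\alpha=(\hat g(t),h\hat g'(t))$ is the zero of
$$\Psi_t(\alpha)=h^{-1}\mathbb P_n[K(u)\,p\,q(\alpha^\top p,Y)].$$
Thus $\hat g'$ denotes the fitted slope. Let $\hat m$ be the local linear regression of $X$ on $T$. All three fits depend on $\beta$. The EFM estimating function and the profile quasi-likelihood are
$$\hat G(\theta)=J(\theta)^\top\hat F(\theta),\qquad \hat F(\theta)=\mathbb P_n[\hat g'(T)\{X-\hat m(T)\}\,q(\hat g(T),Y)],$$
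$$\hat Q(\beta)=-\mathbb P_n\,\ell(\hat g(T),Y).$$
Finally, put
$$r=\mu(g),\quad w=g'\rho(g),\quad m(t)=E(X\mid U=t),\quad Z=X-m(U),\quad \varepsilon=Y-r(U),$$
$$\Omega=\sigma^{-2}E[w(U)r'(U)ZZ^\top],\qquad \mathcal I=J^\top\Omega J .$$

### Conditions

- **(A1)** The functions $\mu,V,g$ have two bounded continuous derivatives, $V$ is bounded above and away from zero, and $m$ is Lipschitz.
- **(A2)** $\partial_zq(z,y)<0$ for all $z\in\mathbb R$ and all $y$ in the support of $Y$.
- **(A3)** $X$ is bounded. The support $S$ of $U$ is an interval or a finite union of intervals, on which $U$ has a density bounded above and away from zero.
- **(A4)** $K$ is a symmetric Lipschitz density with all moments finite.
- **(G)** Condition (A3) holds for $\beta^\top X$ uniformly in $\beta\in\Theta$, with interval lengths bounded below. We have $E(Y\mid\beta^\top X)=\mu(g_\beta(\beta^\top X))$ with uniformly Lipschitz $g_\beta$. The function $L(\beta)=E\ell(g_\beta(\beta^\top X),Y)$ has its unique minimum at $\beta_0$.

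These are conditions (a)–(f) of Cui, Härdle and Zhu [1], slightly weakened. They state their conditions for a generic $\beta$, and write $g$ also for the limit $g_\beta$ of $\hat g$. We read their conditions as uniform in $\beta$, as their uniform convergence step requires, and we have spelled out the shape of $S$.

Theorem 2.1 of [1] asserts the following for the solution $\hat\theta$ of the estimating equation, which is assumed unique.

- **(i)** If $h\to0$ and $nh/\log(1/h)\to\infty$, then $\hat\theta\to\theta_0$ in probability.
- **(ii)** If $nh^6\to0$ and $nh^4\to\infty$, then $\sqrt n(\hat\theta-\theta_0)\Rightarrow N(0,\mathcal I^+)$, where $\mathcal I^+$ is the Moore–Penrose inverse.

### Results

We write "w.h.p." for "with probability tending to one".

**Theorem 1.** *Assume (A1)–(A4), $h\to0$ and $nh^3\to\infty$. Put*
$$b=h+(nh^3)^{-1/2},\qquad B=\{\theta:|\theta-\theta_0|\le hb^{4/3}\}.$$
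*Then w.h.p. $\hat G$ is defined and continuous on $B$, and uniformly on $B$,*
$$\hat G(\theta)=J^\top\mathbb P_n[w(U)Z\varepsilon]-\sigma^2\mathcal I(\theta-\theta_0)+O_P(hb^2).\tag{1}$$
*If $\mathcal I$ is nonsingular, then w.h.p. $\hat G$ has a root in $B$. If also $nh^6\to0$ and $nh^4\to\infty$, every such root satisfies $\sqrt n(\hat\theta-\theta_0)\Rightarrow N(0,\mathcal I^{-1})$.*

**Theorem 2.** *Assume (A1)–(A4) and (G). Then $\mathcal I$ is nonsingular. If $h\to0$ and $nh/\log(1/h)\to\infty$, any maximizer of $\hat Q$ over a compact subset of $\Theta$ containing $\beta_0$ converges to $\beta_0$ in probability.*

Together these give (ii) in full, since a unique root must be the root in $B$.

Part (i) needs a qualification. In [1], $\hat G$ is treated as the gradient of $\hat Q$, and the proof of (i) concerns the maximizer of $\hat Q$. Theorem 2 proves (i) in that sense for the whole bandwidth range. Indeed, the maximizer over a closed neighbourhood of $\beta_0$ is w.h.p. interior, so a unique solution of $\nabla\hat Q=0$ is consistent.

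However, the exact gradient is equation (2.5) of [1]. The function $\hat G$, their (2.6), is an approximation to it, justified by their Proposition 1(iii) when $nh^3\to\infty$. For the root of $\hat G$ itself, Theorem 1 gives consistency in that same range. For smaller bandwidths I do not prove consistency of the root of $\hat G$, and the argument in [1] does not establish it either.

### Previous work and what is new

The only earlier proof I know for this estimator is that of [1]. It derives bias and variance expansions for $\hat g$ and $\hat g'$, following [2]. It then differentiates the local equations in $\beta$ and analyses the resulting terms. The details, and the linearization of $\hat G$, are left to a supplement. Consistency is obtained from Ichimura's theorem [3] and an adaptation of the uniform Bahadur theory of [4].

Related estimators are treated in [3, 5–10]. Carroll et al. [6] start from a root-$n$ consistent estimator. Wang et al. [7] use the identity link, independent errors with four moments, and two bandwidths. The papers [8, 9] use trimmed leave-one-out Nadaraya–Watson fits.

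What is new here is the proof, chiefly the pairing of Lemmas 3 and 4. It uses no derivative of a fit in $\beta$, no Bahadur expansion and no U-statistics. Normality needs no preliminary consistency argument. The bandwidth conditions in (ii) come from one remainder:
$$\sqrt n\,hb^2\asymp(nh^6)^{1/2}+(nh^4)^{-1/2}.$$
As a by-product, Theorem 1 needs conditions only at $\beta_0$, and it does not assume that a root exists or is unique.

Several ingredients are classical. Andrews [11] combines orthogonality with a smoothness class for the nuisance estimate. Splitting a smoothness class into cells is a standard device [12]. The uses of convexity and of Brouwer's theorem follow [13] and [14]. Section 4 combines Wald's consistency argument with an averaging step of Stone [15].

## 2. Preliminaries

Positive constants $c,C$ may change from line to line. They do not depend on $n$, $\beta$, $t$ or any summation index.

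**The kernel.** Since $K$ is Lipschitz, $K\ge K(u)/2$ on an interval of length $cK(u)$ that starts at $u$ and points away from $0$. Finiteness of all moments then shows that $K$ decays faster than any power. Interpolating with the Lipschitz bound gives, for every $N$,
$$K(u)\le\frac{C_N}{(1+|u|)^{N}},\qquad |K(u)-K(u')|\le \frac{C_N|u-u'|^{7/8}}{(1+\min(|u|,|u'|))^{N}}.\tag{2}$$

**The loss.** The map $\mu$ is a bijection of $\mathbb R$. To see this, suppose it is nondecreasing; otherwise replace $z$ by $-z$. By (A2) it is not constant on any interval. Since $\sigma>0$, the support of $Y$ contains points $y_-<\mu(z_0)<y_+$ for some $z_0$. By (A2), $q(z,y_-)\le-c$ for $z\ge z_0+1$. There
$$\partial_z\{\mu(z)-y_-\}^2=-2V(z)q(z,y_-)\ge c,$$
so $\mu(+\infty)=+\infty$. The point $y_+$ gives $\mu(-\infty)=-\infty$ in the same way. Hence $\ell$ is well defined and strictly convex in $z$, and
$$c\{y-\mu(z)\}^2\le\ell(z,y)\le C\{y-\mu(z)\}^2.\tag{3}$$

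**Lemma 1 (maximal inequality).** *Let $\xi_i$ be independent and centred, and put $v=\sum E\xi_i^2$.*

*(a) Suppose $\mathcal A\subset[-C,C]^n$ is covered by $\exp(C\epsilon^{-4/3})$ cubes of side $\epsilon$, for each $\epsilon\le1$. Then $E\sup_{a\in\mathcal A}|\sum a_i\xi_i|^2\le C'v$.*

*(b) Suppose the functions $a_i(\lambda)$ are uniformly bounded and uniformly $s$-Hölder on a set of bounded diameter in a fixed Euclidean space. Then the supremum of $|\sum a_i(\lambda)\xi_i|$, and the Hölder constant of the sum of any fixed order $s'<s$, have second moments at most $C'v$.*

*Proof.* (a) Inserting independent random signs bounds the expectation, at the cost of a factor $4$. Given the $\xi_i$, the signed process is sub-Gaussian for the metric $(\sum\xi_i^2)^{1/2}|a-a'|_\infty$. Dudley's entropy bound [12, Section 2.2] bounds the $L^2$ norm of its supremum by $C(\sum\xi_i^2)^{1/2}\int_0^1\epsilon^{-2/3}d\epsilon$. Square and take expectations.

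(b) The vectors $a(\lambda)$ have covering numbers polynomial in $1/\epsilon$. So do the quotients $\{a(\lambda)-a(\lambda')\}/|\lambda-\lambda'|^{s'}$. Indeed, these are $O(\epsilon)$ when $|\lambda-\lambda'|^{s-s'}\le\epsilon$. On the remaining pairs they are Hölder in $(\lambda,\lambda')$, with a constant polynomial in $1/\epsilon$. Apply (a). ∎

Call a bounded family of pairs $(\beta,t)$ *regular* if $u$ is uniformly within $o(1)$ of a variable whose density is at most $Ch$ everywhere, and at least $ch$ on $[0,c/h]$ or on $[-c/h,0]$.

**Lemma 2 (local design).** *Let $h\to0$ and $nh/\log(1/h)\to\infty$. The following hold uniformly over a regular family.*

*(a) If $\xi=\xi(X,Y)$ is bounded and $f$ is Hölder with $|f(u)|\le C(1+|u|)^{-2}$, then $(\mathbb P_n-E)\,\xi f(u)=o_P(h)$.*

*(b) W.h.p., $\mathbb P_n(1+|u|)^{-2}\le Ch$, and $\Gamma=h^{-1}\mathbb P_nK(u)pp^\top$ has eigenvalues at least $c$.*

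*(c) W.h.p., $\hat\alpha$ exists, is unique and is continuous in $(\beta,t)$. For $\alpha$ in any fixed bounded set,*
$$\min(1,|\hat\alpha-\alpha|)\le C|\Psi_t(\alpha)|.\tag{4}$$

*Proof.* (a) The summands are bounded and have variance $O(h)$. By Bernstein's inequality, a deviation of $\epsilon h$ has probability at most $2e^{-c\epsilon^2nh}$ for $\epsilon\le1$. Take a union bound over a net whose mesh is a high power of $h$. It has at most $h^{-C}$ points, and the error off the net is $o(h)$.

(b) The first bound follows from (a). Next take $f=(K-\frac12\max K)_+\,pp^\top$, which has compact support. Take $\xi=1\{|Y|\le C\}$, with $C$ so large that $E(\xi\mid X)\ge\frac12$. The integral of $f$ over either half-line is positive definite. So (a) gives the bound on $\Gamma$, even if only the terms with $|u_j|+|Y_j|\le C$ are kept.

(c) The function $-\Psi_t$ is the gradient of the local loss $h^{-1}\mathbb P_nK(u)\ell(\alpha^\top p,Y)$. By (b) and (3), this loss is strictly convex and coercive. Its minimizer therefore exists, is unique and varies continuously.

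By (A2), $-\partial_zq$ is bounded away from zero on compact sets. The terms kept in (b) thus bound the Hessian below by $c$ on bounded sets of $\alpha$. Along the segment from $\alpha$ to $\hat\alpha$, the slope of the loss increases from at least $-|\Psi_t(\alpha)|$ to $0$. It does so at rate at least $c$ within distance $1$ of $\alpha$. This gives (4). ∎

## 3. Proof of Theorem 1

All bounds in this section are uniform in $\theta\in B$. Note that $b\to0$ and
$$hb=h^2+(nh)^{-1/2},\qquad |T-U|\le Chb^{4/3}=o(h).$$
Let $S_n$ be the closed $Chb^{4/3}$-neighbourhood of $S$, so that $T\in S_n$. The pairs with $\theta\in B$ and $t\in S_n$ form a regular family.

### The norm

Let $k$ run over the $O(1/h)$ integers for which the cell $[kh,(k+1)h)$ meets $S$. Let $N_k$ be the set of $i$ with $U_i$ in this cell, and put $I_k=S_n\cap[(k-1)h,(k+2)h]$. For $i\in N_k$, both $U_i$ and $T_i$ lie in $I_k$. For a function $f$ on $S_n$, define
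$$\|f\|_k=\sup_{I_k}|f|+\sup_{s\ne t\in I_k}\frac{|f(s)-f(t)|}{|(s-t)/h|^{3/4}},\qquad \|f\|^2=h\sum_k\|f\|_k^2 .$$
Each $\|\cdot\|_k$ is submultiplicative.

When $k$ is fixed, put $\nu_j=1+|U_j/h-k|$. Then $1+|u_j|\asymp\nu_j$ for $t\in I_k$. By Lemma 2(b), w.h.p.
$$\textstyle\sum_j\nu_j^{-2}\le Cnh\quad\text{for every }k.\tag{5}$$
In particular $|N_k|\le Cnh$. Since $|(T-U)/h|^{3/4}\le Cb$, it follows that for all $f$,
$$\mathbb P_n|f(T)|^2\le C\|f\|^2,\qquad \mathbb P_n|f(T)-f(U)|^2\le Cb^2\|f\|^2.\tag{6}$$

The next lemma holds for all $f$ at once, so it applies to functions computed from the same sample.

**Lemma 3.** *Let $\xi=\xi(X,Y)$ be square integrable with $E(\xi\mid X)=0$. Then*
$$\sup_{\theta\in B}\ \sup_{\|f\|\le1}|\mathbb P_n\xi f(T)|=O_P(hb).$$
*If only $E(\xi\mid U)=0$, the same holds with $U$ in place of $T$.*

*Proof.* Let $M_k$ be the supremum of $|\sum_{i\in N_k}\xi_if(T_i)|$ over $\theta\in B$ and $\|f\|_k\le1$. The unit ball of $3/4$-Hölder functions on a bounded interval has a uniform $\epsilon$-net of size $\exp(C\epsilon^{-4/3})$ [12, Theorem 2.7.1]. By extension of Hölder functions, this also holds on any subset of the interval.

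Combine this net with an $\epsilon^{4/3}$-net for $\theta/h$, and apply Lemma 1(a) given the $X_i$. We get $\sum_kEM_k^2\le CnE|\xi|^2$. By Cauchy–Schwarz,
$$|\mathbb P_n\xi f(T)|\le\frac1n\sum_kM_k\|f\|_k\le\frac{(\sum_kM_k^2)^{1/2}}{n\sqrt h}\,\|f\|=O_P\big((nh)^{-1/2}\big)\|f\|.$$
For the second claim, fix $\theta=\theta_0$ and condition on the $U_i$. ∎

### The fitted link

**Lemma 4.** *The errors $\psi=\mu(\hat g)-r$ and $\phi=\hat g'\rho(\hat g)-w$ satisfy $\|\psi\|=O_P(hb)$ and $\|\phi\|=O_P(b)$.*

*Proof.* Put $\alpha_t=(g(t),hg'(t))$ and $e(t)=\hat\alpha-\alpha_t$. Fix $k$. For $t\in I_k$ and $|\gamma|\le1$, let $z_j=(\alpha_t+\gamma)^\top p_j$ and $a_j=K(u_j)p_j\rho(z_j)$. Then
$$H_\gamma(t):=\Psi_t(\alpha_t+\gamma)=\frac1{nh}\sum_ja_j\varepsilon_j+\frac1{nh}\sum_ja_j\{\mu(g(U_j))-\mu(z_j)\}.$$

Regard $a_j$ as a function of $\lambda=(\gamma,t/h,\theta/h)$, which ranges over a set of bounded diameter. The Lipschitz constants of $u_j$ and $z_j$ in $\lambda$ are at most $C$ and $C\nu_j$. By (2), the supremum and the $7/8$-Hölder constant of $a_j$ are at most $C\nu_j^{-4}$.

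Apply Lemma 1(b), given the $X_j$, to the functions $\nu_j^4a_j$ and the variables $\nu_j^{-4}\varepsilon_j$. It bounds the $\|\cdot\|_k$-norm of the first term of $H_\gamma$, for all $\gamma$ and $\theta$, by a variable $D_k$ with
$$ED_k^2\le C(nh)^{-2}\,nE\nu_1^{-8}\le C/(nh).$$

For the second term, write
$$z_j-g(U_j)=\{g(t)+g'(t)(T_j-t)-g(T_j)\}+\{g(T_j)-g(U_j)\}+\gamma^\top p_j .$$
The first bracket is $O(h^2\nu_j^2)$, and its derivative in $t/h$ is $h^2g''(t)u_j$. The second is $O(hb)$ and does not depend on $t$. Hence $\|z_j-g(U_j)\|_k\le C(hb+|\gamma|)\nu_j^2$. Since $\mu$ is Lipschitz, (5) gives
$$\|H_\gamma\|_k\le C(\Delta_k+|\gamma|),\qquad \Delta_k=hb+D_k.\tag{7}$$
Here $h\sum_k\Delta_k^2=O_P(h^2b^2)$, and so $\max_k\Delta_k=O_P(h^{1/2}b)=o_P(1)$.

Now use (4) and (7) twice. With $\gamma=0$ they give $|e(t)|\le C\Delta_k$ on $I_k$. With $\gamma=e(s)$ we have $H_\gamma(s)=0$, and they give
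$$|e(t)-e(s)|\le C|H_\gamma(t)-H_\gamma(s)|\le C\Delta_k|(t-s)/h|^{3/4}.$$
Thus $\|e\|_k\le C\Delta_k$ and $\|e\|=O_P(hb)$.

Finally, with $e=(e_1,e_2)$,
$$\psi=e_1\int_0^1\mu'(g+se_1)\,ds,\qquad \phi=h^{-1}e_2\,\rho(\hat g)+g'\{\rho(\hat g)-\rho(g)\}.$$
The functions $\mu'$, $\rho$ and $g'$ are bounded and Lipschitz, and the Hölder part of $\|g\|_k$ is $O(h)$. So $\|\psi\|_k\le C\|e\|_k$ and $\|\phi\|_k\le C(\|e\|_k/h+h)$. ∎

### The fitted covariate mean

Put $\eta(\theta)=w(T)\{X-\hat m(T)\}-w(U)Z$. This quantity does not involve the responses.

**Lemma 5.** *W.h.p. $\max_k\|\hat m\|_k\le C$. Also $\mathbb P_n|\eta|^2=O_P(b^2)$ and $\mathbb P_n\eta\varepsilon=O_P(b/\sqrt n)$.*

*Proof.* We have $\hat m(t)=\sum_jW_jX_j$, where
$$W_j=(nh)^{-1}K(u_j)\,(1,0)\,\Gamma^{-1}p_j,\qquad \textstyle\sum_jW_j=1.$$
Work on the event in Lemma 2(b), which depends only on the $X_j$. By (2) and (5), for $t\in I_k$ the supremum and the $3/4$-Hölder constant of $W_j$ in $(t/h,\theta/h)$ are at most $C\nu_j^{-4}/(nh)$. This gives the first claim, and also
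$$|\eta_i(\theta)-\eta_i(\theta')|\le C|(\theta-\theta')/h|^{3/4}.$$
So $\{\eta_i(\theta)-\eta_i(\theta_0)\}/b$ is bounded and $3/4$-Hölder in $(\theta-\theta_0)/(hb^{4/3})$, which ranges over the unit ball. By this bound and Lemma 1(b), it suffices to prove the other two claims at $\theta_0$.

At $\theta_0$ the weights depend only on the $U_j$, and
$$\hat m(U_i)-m(U_i)=\sum_jW_j\{m(U_j)-m(U_i)\}+\sum_jW_jZ_j .$$
Condition on values of the $U_j$ for which (5) and the bound on these weights hold. The first sum is $O(h)$. The second is centred, with variance $O(1/(nh))$. Hence $\mathbb P_n|\eta(\theta_0)|^2=O_P(b^2)$. Given the $X_j$, the mean $\mathbb P_n\eta(\theta_0)\varepsilon$ is centred, with variance at most $Cn^{-1}\mathbb P_n|\eta(\theta_0)|^2$. ∎

### The expansion

Define
$$\zeta=\eta+\phi(T)\{X-\hat m(T)\},\qquad R=\psi(T)+r(T)-r(U).$$
Then we have the exact identity
$$\hat F(\theta)=\mathbb P_n[\{w(U)Z+\zeta\}(\varepsilon-R)].$$
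Besides the leading term $\mathbb P_nw(U)Z\varepsilon$, there are three terms.

1. By (6) and Lemmas 4 and 5, $\mathbb P_n|\zeta|^2=O_P(b^2)$ and $\mathbb P_nR^2=O_P(h^2b^2)$. So $\mathbb P_n\zeta R=O_P(hb^2)$.

2. By Lemmas 3–5 and the inequality $n^{-1/2}\le hb$,
$$\mathbb P_n\zeta\varepsilon=\mathbb P_n\eta\varepsilon+\mathbb P_n\varepsilon X\phi(T)-\mathbb P_n\varepsilon\,(\phi\hat m)(T)=O_P(hb^2).$$

3. In $\mathbb P_nw(U)ZR$, replacing $\psi(T)$ by $\psi(U)$ costs $O_P(hb^2)$, by (6). Since $E(Z\mid U)=0$, Lemma 3 gives $\mathbb P_nw(U)Z\psi(U)=O_P(h^2b^2)$. By Taylor's formula, what remains is
$$\mathbb P_n[w(U)r'(U)ZX^\top](\beta-\beta_0)+O(h^2b^2)=\sigma^2\Omega(\beta-\beta_0)+O_P(h^2b^2).$$

Therefore
$$\hat F(\theta)=\mathbb P_nw(U)Z\varepsilon-\sigma^2\Omega(\beta-\beta_0)+O_P(hb^2),$$
and in particular $\hat F=O_P(hb)$. Since $J(\theta)=J+O(hb)$ and $\beta-\beta_0=J(\theta-\theta_0)+O(h^2b^2)$, this proves (1).

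### The root

Suppose $\mathcal I$ is nonsingular. By Lemma 2, the map $\theta\mapsto\theta+\sigma^{-2}\mathcal I^{-1}\hat G(\theta)$ is w.h.p. continuous on $B$. By (1), its values lie within $O_P(n^{-1/2}+hb^2)$ of $\theta_0$. This is of smaller order than the radius of $B$, because $b\to0$ and $hb^{4/3}\ge(nh)^{-1/2}h^{1/3}=n^{-1/2}h^{-1/6}$.

So w.h.p. the map sends $B$ into itself. Brouwer's theorem gives a fixed point, which is a root of $\hat G$. By (1), every root in $B$ satisfies
$$\sqrt n(\hat\theta-\theta_0)=\sigma^{-2}\mathcal I^{-1}J^\top\sqrt n\,\mathbb P_n[w(U)Z\varepsilon]+O_P\big((nh^6)^{1/2}+(nh^4)^{-1/2}\big).$$
Since $wV(g)=r'$, the vector $J^\top w(U)Z\varepsilon$ has covariance $\sigma^4\mathcal I$. The central limit theorem finishes the proof. ∎

## 4. Proof of Theorem 2

### Nonsingularity

First, $g'$ does not vanish identically on $S$. Otherwise $r$ would be constant on each component of $S$. Then $r(U)$ would be a function of $\beta^\top X$ for all $\beta$ near $\beta_0$, giving $L(\beta)=L(\beta_0)$. So we can choose an interior point $t_0$ of $S$ where $g'\ne0$ and $m$ is differentiable.

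The matrix $J$ is injective with range $\beta_0^\perp$. If $\mathcal I$ is singular, then $v^\top\Omega v=0$ for some nonzero $v\perp\beta_0$. By (A2),
$$\mu'(g(U))^2/V(g(U))=-E[\partial_zq(g(U),Y)\mid X]>0.$$
Hence $v^\top X=v^\top m(U)$ almost surely when $U$ is near $t_0$.

Let $\beta$ be the unit vector along $v-\{v^\top m'(t_0)\}\beta_0$. On the event $|U-t_0|\le\epsilon$, which has probability at least $c\epsilon$, the variable $\beta^\top X$ lies in an interval of length $o(\epsilon)$. But by (G), symmetry and passage to the limit, $P(\beta^\top X\in I)\le C|I|$ for every unit vector $\beta$ and interval $I$. This is a contradiction.

### Consistency

By (G), the pairs with $\beta\in\Theta$ and $t$ in the support of $\beta^\top X$ form a regular family. Since $Y$ has only two moments, we control $\hat g$ on average over the sample. Put $\xi=1+Y^2$ and
$$\kappa(t)=\min(1,|\hat g(t)-g_\beta(t)|),\qquad A_t\chi=\frac1{nh}\sum_j\frac{\chi_j}{(1+|u_j|)^2}.$$
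By Lemma 2(b) and an exchange of sums, w.h.p.
$$A_t1\le C,\qquad \mathbb P_nA_T\chi\le C\,\mathbb P_n\chi\quad\text{for all }\chi\ge0.\tag{8}$$

**Step 1: the fit is close on average.** Take $\alpha=(g_\beta(t),0)$ in (4). This vector is bounded, because $\mu(g_\beta)$ is an average of values of $r$ on $S$. For each fixed $M\ge1$ we get, uniformly,
$$\kappa(t)\le C\big|h^{-1}\mathbb P_nK(u)p\{Y-\mu(g_\beta(t))\}\big|\le o_P(1)+C(1+A_t\xi)/M.\tag{9}$$
To see the second inequality, replace $Y$ by $Y1\{|Y|\le M\}$, at a cost of $CA_t\xi/M$. The resulting average has mean $O(h+1/M)$, and Lemma 2(a) applies to it.

Since $M$ is arbitrary, (8) and (9) give $\sup_\beta\mathbb P_n\kappa(T)=o_P(1)$. Also, by (8),
$$\mathbb P_n[\kappa(T)(\xi+A_T\xi)]\le CM\,\mathbb P_n\kappa(T)+C\,\mathbb P_n\xi1\{\xi>M\}.$$
Letting $n\to\infty$ and then $M\to\infty$ yields
$$\sup_\beta\mathbb P_n[\kappa(T)(\xi+A_T\xi)]=o_P(1).\tag{10}$$

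**Step 2: comparing losses.** Put $\delta_i=\ell(\hat g(T_i),Y_i)-\ell(g_\beta(T_i),Y_i)$. We claim that w.h.p.
$$\delta_i\ge-C\kappa(T_i)\xi_i\ \text{ for all }\beta,\qquad \delta_i\le C\kappa(U_i)(\xi_i+A_{U_i}\xi)\ \text{ at }\beta_0.\tag{11}$$
When $\kappa<1$, both bounds follow from the mean value theorem. When $\kappa=1$, the first follows from (3). For the second, by (3) it suffices to show that, at $\beta_0$, $\kappa(t)=1$ implies $\mu(\hat g(t))^2\le CA_t\xi$.

Choose $C_1$ with $\int_0^{C_1}K>0$. If $t$ is within $C_1h$ of an endpoint $t_0$ of $S$, then $A_t\xi\le CA_{t_0}\xi=O_P(1)$. By (9), w.h.p. $\kappa<1$ at all such points.

At all other $t\in S$, apply Lemma 2(a) to $K(u)\min(1,(\pm u)_+)$. It shows that the observations on each side of $t$ have total kernel weight at least $cnh$. By monotonicity, $|\mu(\hat\alpha^\top p_j)|\ge|\mu(\hat g(t))|$ on one of the two sides. Now use (3), and the fact that the local loss is no larger at $\hat\alpha$ than at $0$:
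$$\mu(\hat g(t))^2\le \frac Ch\,\mathbb P_nK(u)\mu(\hat\alpha^\top p)^2\le\frac Ch\,\mathbb P_nK(u)\{Y^2+\ell(0,Y)\}\le CA_t\xi .$$
This proves (11).

**Step 3: Wald's argument.** Extend the $g_\beta$ to a common compact interval. They lie in a ball $\mathcal G$ of bounded Lipschitz functions, which is compact in the uniform norm. The map $(f,\beta)\mapsto\ell(f(\beta^\top X),Y)$ is Lipschitz on $\mathcal G\times\Theta$, with integrable constant $C\xi$. So the law of large numbers holds uniformly for it. With (10) and (11), this gives
$$-\hat Q(\beta)\ge L(\beta)-o_P(1)\ \text{ uniformly},\qquad -\hat Q(\beta_0)\le L(\beta_0)+o_P(1).$$
Any maximizer $\hat\beta$ therefore has $L(\hat\beta)\le L(\beta_0)+o_P(1)$.

The convex function $z\mapsto E[\ell(z,Y)\mid T]$ has zero derivative at $g_\beta(T)$. Hence $L(\beta)=\min_{f\in\mathcal G}E\ell(f(\beta^\top X),Y)$, which is Lipschitz in $\beta$. On a compact set its unique minimum is well separated, so $\hat\beta\to\beta_0$ in probability. ∎

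**Remark.** By the delta method, $\sqrt n(\hat\beta-\beta_0)$ has limiting covariance $\Sigma=J\mathcal I^{-1}J^\top$ in the setting of (ii). We have $\Sigma\Omega J=J$ and $\Sigma\beta_0=\Omega\beta_0=0$, so $\Sigma=\Omega^+$. Thus the inequality $\Sigma\le\Omega^+$ in Corollary 1 of [1] always holds with equality under these conditions.
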